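\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Open problem}

\title[Cartan's theorem at the boundary]{Cartan's uniqueness theorem at the boundary and Harnack inequalities for holomorphic selfmaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

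\begin{document}

\begin{abstract}
We prove an infinitesimal boundary version of Cartan's uniqueness theorem for all bounded Lipschitz domains in $\C^N$, without any convexity or pseudoconvexity. For a $C^1$ boundary it says that a holomorphic selfmap $f$ is the identity if, for some $b>2$ and along one sequence $(z_n)$ with boundary distances $\delta_n\to0$, we have $f(z_n)=z_n+O(\delta_n^{1+b})$ and the eigenvalues of $f'(z_n)$ are $1+O(\delta_n^{b})$. At a corner of aperture $\theta$ the condition is $b>2\pi/\theta$. Both thresholds are sharp. The result follows from a Harnack--type inequality, whose proof embeds $f$ into an approximate complex flow in the envelope of holomorphy. We also obtain a biholomorphically invariant Harnack inequality, with an absolute constant and the optimal exponent, for holomorphic selfmaps of arbitrary complex manifolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
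\tableofcontents

\section{Introduction}

Cartan's uniqueness theorem \cite{Car} recognizes the identity among the holomorphic selfmaps of a bounded domain $\Omega\subset\C^N$ from first order data at one point: if $f(z)=z$ and $f'(z)=I$, then $f=\id$. Since the powers of the derivative at a fixed point are bounded, it suffices that all its eigenvalues are equal to $1$.

Burns and Krantz \cite{BK} moved the point to the boundary. They showed that on a smooth strongly pseudoconvex domain the condition $f(z)=z+o(|z-p|^3)$ as $z\to p\in\partial\Omega$ forces $f=\id$. Huang \cite{Hua} and Zimmer \cite{Zim} treated convex domains with larger exponents. Recently Lou, Qiao, Wang and Zhong \cite{LQWZ2} settled the Burns--Krantz conjecture. They obtained the exponent $3$ at every Dini--smooth boundary point of a bounded domain, and a corresponding result under an interior cone condition. These theorems require $f$ to be close to the identity on an approach region, or at least on a sequence of balls whose radii are comparable to their distance from $p$.

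Bracci, Kraus and Roth \cite{BKR} introduced a point of view closer to Cartan's. Their boundary Schwarz--Pick lemma for the unit disk $\D$ involves only $f(z_n)$ and $f'(z_n)$ along \emph{one arbitrary sequence}, and it comes from a Harnack inequality. (For the disk, see also \cite{BZZ,CS}.) In several variables their method depends on Lempert's theory, which they single out as the obstacle to leaving the convex setting. Lempert's theory is also the basis of the quantitative Cartan theorem of \cite{LQWZ1}: if $\Omega$ is bounded and \emph{convex}, then
\begin{equation}\label{eq:convex}
|f(w)-w|\le C_N\diam(\Omega)\,e^{4K_\Omega(z,w)}\Big(k_\Omega(z;f(z)-z)+\varrho(f'(z)-I)\Big).
\end{equation}
Here $K_\Omega$ and $k_\Omega$ are the Kobayashi distance and metric, with $k_\D(0;1)=1$, and $\varrho$ is the spectral radius. This gives rigidity along one sequence in convex domains. As far as we know, no such result was available even for general strongly pseudoconvex domains. We shall see that \eqref{eq:convex} itself is false for pseudoconvex domains.

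The purpose of this paper is to prove, with optimal exponents,
\begin{itemize}
\item[(a)] Cartan's uniqueness theorem along one arbitrary boundary sequence in every bounded Lipschitz domain (Theorem \ref{thm:main}), and
\item[(b)] an invariant Harnack inequality for holomorphic selfmaps of every complex manifold (Theorem \ref{thm:invariant}).
\end{itemize}

The difficulty in (a) is that $z_n$ is not a fixed point. Taylor's formula controls $f$ only on a ball so small that $f$ may move it off itself. A translation restores the fixed point, but the corrected map no longer preserves $\Omega$, so its iterates need not be defined, let alone bounded. We show that their finite jets nevertheless stay bounded for a long time, in a norm selected by a pigeonhole argument. These jets can be interpolated to complex times. The Ohsawa--Takegoshi theorem then turns them into holomorphic maps into the envelope of holomorphy, and in the resulting parameters $f$ is nearly a unit translation.

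The paper is organized as follows. Section \ref{sec:results} states and discusses the results. Section \ref{sec:invariant} proves (b) by way of two lemmas on finite differences, which are needed for (a) as well. Section \ref{sec:lifting} contains the lifting lemma for jets, and Section \ref{sec:proof} proves (a). The failure of \eqref{eq:convex} is shown in the Appendix.

\section{Cartan's theorem at the boundary and Harnack inequalities}\label{sec:results}

\subsection{Rigidity along one sequence}
We write $\delta_\Omega$ for the Euclidean distance to $\partial\Omega$, $B(z,r)$ for a Euclidean ball, and $f^k$ for the $k$th iterate of $f$.

\begin{definition}
A point $p\in\partial\Omega$ is a \emph{Lipschitz point} if there are $\theta\in(0,\pi)$, $r_0\in(0,1)$ and a unit vector $e$ such that
\begin{equation}\label{eq:cone}
x+\zeta(e+v)\in\Omega
\end{equation}
whenever $x\in\Omega\cap B(p,2r_0)$, $|v|\le r_0$, $0<|\zeta|\le r_0$ and $|\arg\zeta|\le\theta/2$. The supremum $\theta_p$ of all such $\theta$ is the \emph{aperture} at $p$.
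\end{definition}

Every boundary point of a Lipschitz domain is a Lipschitz point. If $\Omega$ has $C^1$ boundary near $p$, then $\theta_p=\pi$.

\begin{theorem}[Cartan's uniqueness theorem at the boundary]\label{thm:main}
Let $\Omega\subset\C^N$ be a bounded domain, let $p\in\partial\Omega$ be a Lipschitz point, and let $b>2\pi/\theta_p$. Suppose that $f$ is a holomorphic selfmap of $\Omega$ and that
\begin{equation}\label{eq:hyp}
f(z_n)=z_n+O\big(\delta_\Omega(z_n)^{1+b}\big),\qquad
\varrho\big(f'(z_n)-I\big)=O\big(\delta_\Omega(z_n)^{b}\big)
\end{equation}
for some sequence $z_n\to p$ in $\Omega$. Then $f=\id$.

More generally, if $f_n$ are holomorphic selfmaps of $\Omega$ and \eqref{eq:hyp} holds with $f_n$ in place of $f$, then $f_n\to\id$ locally uniformly in $\Omega$.
\end{theorem}

The sequence may be tangential and arbitrarily sparse. The theorem makes Cartan's result quantitative up to the boundary.

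\begin{corollary}
Let $\Omega\subset\C^N$ be a bounded domain with $C^1$ boundary and $f\ne\id$ a holomorphic selfmap of $\Omega$. For every $b>2$ there is $c>0$ such that
$$\frac{|f(z)-z|}{\delta_\Omega(z)}+\varrho\big(f'(z)-I\big)\ge c\,\delta_\Omega(z)^b\qquad\text{for all }z\in\Omega .$$
\end{corollary}

Indeed, the left side is continuous, and it is positive by Cartan's theorem. If no such $c$ existed, we would obtain a sequence as in Theorem \ref{thm:main}.

\begin{example}[Sharpness]\label{exa:sharp}
Let $e_1=(1,0,\dots,0)$. The map
$$f(z)=e_1+\frac{z-e_1}{1+(1-z_1)^2/4}$$
is a selfmap of the unit ball $\B^N$, being conjugate to $(w_1,w')\mapsto(w_1+1/(w_1+1),w')$ on $\{\operatorname{Re}w_1>|w'|^2\}$. It satisfies \eqref{eq:hyp} with $b=2$ along the radius to $e_1$.

For $0<\theta<\pi$, let $S_\theta=\{0<|\zeta|<1,\ |\arg\zeta|<\theta/2\}$. The function $w=\zeta^{-\pi/\theta}-\zeta^{\pi/\theta}$ maps $S_\theta$ conformally onto the right half-plane. There $w\mapsto w+1/w$ induces a selfmap $\phi(\zeta)=\zeta+O(|\zeta|^{1+2\pi/\theta})$ of $S_\theta$. The domain $S_\theta\times\B^{N-1}$ has aperture $\theta$ at $0$, and $\phi\times\id$ satisfies \eqref{eq:hyp} with $b=2\pi/\theta$ along the bisector. So the range of $b$ is optimal for every aperture and every dimension.

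Finally, $(z_1,z_2)\mapsto(z_1,z_2/2)$ on $\B^2$ shows that the condition on $f'$ cannot be omitted.
\end{example}

\begin{remark}[Relation to the Burns--Krantz theorem]
By Cauchy's estimate, \eqref{eq:hyp} holds along the ray $p+te$ if $f(z)=z+O(|z-p|^{1+b})$ as $z\to p$. Hence Theorem \ref{thm:main} contains Burns--Krantz rigidity with every exponent larger than $1+2\pi/\theta_p$. This consequence is due to \cite{LQWZ2}, where only a cone with vertex at $p$ is required. What is new here is that the first order data at a sequence of points suffice, at no cost in the exponent.
\end{remark}

\subsection{Harnack inequalities}
For a complex manifold $M$ let
$$c_M(z,w):=\sup\{|h(w)|:\ h:M\to\D\text{ holomorphic},\ h(z)=0\}.$$
This is the hyperbolic tangent of the Carath\'eodory distance. The Lempert function $\ell_M(z,w)$ is the infimum of $K_\D(0,\zeta)$ over all holomorphic $\psi:\D\to M$ with $\psi(0)=z$ and $\psi(\zeta)=w$. On a bounded domain $c_\Omega(z,w)\ge|z-w|/\diam\Omega$, and on a convex one $\ell_\Omega=K_\Omega$. Theorem \ref{thm:main} will be deduced from the following estimate.

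\begin{theorem}[Infinitesimal Harnack inequality]\label{thm:harnack}
Let $p$ be a Lipschitz point of a bounded domain $\Omega\subset\C^N$ and let $0<b'<b$. There is a neighborhood $U$ of $p$ with the following property. If $f$ is a holomorphic selfmap of $\Omega$ and $z\in\Omega\cap U$ satisfies
$$|f(z)-z|\le\delta_\Omega(z)^{1+b},\qquad \varrho(f'(z)-I)\le\delta_\Omega(z)^b,$$
then
$$c_\Omega(w,f(w))\le\delta_\Omega(z)^{b'}\,e^{4\ell_\Omega(z,w)}\qquad\text{for all }w\in\Omega .$$
\end{theorem}

If $f$ is controlled on a Kobayashi ball $B_M(z,r):=\{x:K_M(z,x)<r\}$, then no geometric hypothesis is needed and nothing is lost. Put
$$D_f(z):=\sup\{K_M(x,f(x)):\ x\in B_M(z,1)\}.$$

\begin{theorem}[Invariant Harnack inequality]\label{thm:invariant}
For every connected complex manifold $M$, every holomorphic selfmap $f$ of $M$ and all $z,w\in M$,
$$c_M(w,f(w))\le 330\,e^{4\ell_M(z,w)}\,D_f(z).$$
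In particular, let $M$ be any bounded domain and $(z_n)$ a sequence in $M$. If $D_f(z_n)=o(e^{-4\ell_M(z_n,w)})$ for each $w$ in a nonempty open set, then $f=\id$.
\end{theorem}

The exponent $4$ is optimal, by the first map in Example \ref{exa:sharp} with $N=1$. For the disk an inequality of this type is due to Christodoulou and Short \cite{CS}. For convex domains the rigidity statement is in \cite{LQWZ1}.

\begin{problem}
Does Theorem \ref{thm:main} hold at a $C^2$ boundary point with $b=2$ and ``little $o$'' in \eqref{eq:hyp}? For convex domains this follows from \eqref{eq:convex}. Our proof does not reach this endpoint.
\end{problem}

\section{Proof of Theorem \ref{thm:invariant}: Propagation of small differences}\label{sec:invariant}

For a sequence $(u_k)_{k\ge0}$ of functions we write $\Delta u_k=u_{k+1}-u_k$. The first lemma is an invariant form of a Cauchy estimate that appears in the proof of \cite[Lemma 2.1]{LQWZ2}. We use Royden's theorem \cite{Roy} that the Kobayashi distance is the integrated form of the Kobayashi metric.

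\begin{lemma}\label{lem:cauchy}
Let $V$ be a connected complex manifold, $o\in V$, and let $F:B_V(o,1)\to V$ satisfy $K_V(x,F(x))\le\eps$. Let $u_k\in\cO(V)$ satisfy $|u_k|\le1$, and $u_{k+1}=u_k\circ F$ on $B_V(o,1)$. Then $|\Delta^mu_0|\le(10m\eps)^m$ on $B_V(o,1/2)$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Since $|\Delta^mu_0|\le2^m$, we may assume $m\eps<1/5$. Put $s=1/(4m)$, so that $\eps<s$. Let $v$ be holomorphic with $|v|\le L$ on $B_V(x,2s)$, where $x\in B_V(o,1)$. A holomorphic disk centered in $B_V(x,s)$ maps $\{|\zeta|<\tanh s\}$ into $B_V(x,2s)$. Therefore $|dv|\le Lk_V/\tanh s\le5mL\,k_V$ on $B_V(x,s)$. Integration along almost shortest paths gives $|v(F(x))-v(x)|\le5m\eps L$. We apply this successively to $v=u_0,\Delta u_0,\dots,\Delta^{m-1}u_0$, each time reducing the radius of the ball about $o$ by $2s$.
\end{proof}

The second lemma rests on Bernstein's argument for the cross theorem, see \cite{Sic}. It takes the place of the interpolation argument of \cite{LQWZ2}.

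\begin{lemma}\label{lem:propagate}
Let $u_k\in\cO(\D)$ with $|u_k|\le1$, and let $0<r<1$. Suppose that $|\Delta^mu_0(\zeta)|\le(m\eps)^m$ for $|\zeta|\le r$ and all $m\ge1$. Then for all $\zeta\in\D$,
$$|u_1(\zeta)-u_0(\zeta)|\le\frac{33\,\eps}{\omega^2},\qquad\text{where }\ \omega:=\min\Big\{1,\frac{\log|\zeta|}{\log r}\Big\}.$$
\end{lemma}

\begin{proof}
We may assume $\eps>0$. The function
$$H(t,\zeta):=e^{-t}\sum_{k=0}^\infty\frac{t^k}{k!}\,u_k(\zeta)=\sum_{m=0}^\infty\frac{t^m}{m!}\,\Delta^mu_0(\zeta)$$
is holomorphic on $\C\times\D$. The first series shows that $|H|\le1$ for $t\ge0$. The second shows that $|H|\le2$ for $|t|\le R:=1/(2e\eps)$ and $|\zeta|\le r$.

Let $\Phi(s,\zeta)=\frac12H(\frac R3\sin^2s,\zeta)$. Then $|\Phi|\le1$ if $s$ is real, and also if $|\operatorname{Im}s|\le1$ and $|\zeta|\le r$. Fix an integer $q\ge1$. The $j$th Fourier coefficient of $\Phi(\cdot,\zeta)^q$ is holomorphic in $\zeta$, bounded by $1$ on $\D$, and bounded by $e^{-|j|}$ for $|\zeta|\le r$. By the three circles theorem it is bounded by $e^{-\omega|j|}$ at $\zeta$. Thus
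$$|\Phi(s,\zeta)|^q\le\sum_{j\in\mathbb Z}e^{-(\omega-|\operatorname{Im}s|)|j|}\qquad\text{for }|\operatorname{Im}s|<\omega .$$
Letting $q\to\infty$ gives $|\Phi(\cdot,\zeta)|\le1$ on this strip. The image of the strip under the sine contains the disk of radius $\omega$, so $|H(t,\zeta)|\le2$ for $|t|<R\omega^2/3$. Cauchy's estimate for $\partial_tH(0,\zeta)=\Delta u_0(\zeta)$ yields the bound $12e\eps/\omega^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariant}]
Let $\psi:\D\to M$ and $h:M\to\D$ be holomorphic with $\psi(0)=z$, $\psi(\zeta)=w$ and $h(w)=0$. Apply Lemma \ref{lem:cauchy} to the functions $h\circ f^k$, with $V=M$ and $o=z$. Since $K_\D(0,1/e)<1/2$, the functions $h\circ f^k\circ\psi$ satisfy the hypothesis of Lemma \ref{lem:propagate} with $r=1/e$ and $\eps=10D_f(z)$. Here $\omega\ge1-|\zeta|\ge e^{-2K_\D(0,\zeta)}$. Hence $|h(f(w))|\le330\,e^{4K_\D(0,\zeta)}D_f(z)$, which proves the inequality. The last assertion follows from the identity principle.
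\end{proof}

\section{Lifting jets to Stein Riemann domains}\label{sec:lifting}

A Riemann domain $(X,\pi)$ over $\C^N$ is a complex manifold with a local biholomorphism $\pi:X\to\C^N$. We denote by $d_X(x)$ the radius of the largest schlicht ball about $x$. For $|v|<d_X(x)$, the point of this ball over $\pi(x)+v$ is written $x+v$. If $X$ is Stein, then $-\log d_X$ is plurisubharmonic \cite[Section 5.4]{Hor}. Applying the Ohsawa--Takegoshi theorem \cite{OT} to one coordinate at a time gives the following statement.

\medskip
\noindent\textbf{(OT)} \emph{Let $Y$ be a Stein Riemann domain, not necessarily connected, with coordinates $(y,w)\in\C^k\times\C^m$ and $|w|\le3$. Let $\varphi$ be plurisubharmonic on $Y$. Every holomorphic function $u$ on $Y_0=\{w=0\}$ with $\int_{Y_0}|u|^2e^{-\varphi}<\infty$ has an extension $\tilde u\in\cO(Y)$ with $\int_Y|\tilde u|^2e^{-\varphi}\le C_m\int_{Y_0}|u|^2e^{-\varphi}$.}

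\medskip
The next lemma says that a curve stays in $X$ if functions of polynomial growth cannot detect its exit from finitely many derivatives.

\begin{lemma}[Lifting lemma]\label{lem:lift}
For all $N,J\ge1$ there is $c>0$ with the following property. Let $(X,\pi)$ be a Stein Riemann domain over $\C^N$ with $|\pi|\le1$, and let $z\in X$. Let $P:\D\to\C^N$ be holomorphic with $P(0)=\pi(z)$ and $|P'|\le1$, and let $\widehat P$ be the germ at $0$ of its lift through $z$. Suppose that $\Lambda\ge1$ bounds the Taylor coefficients of order at most $J$ of $h\circ\widehat P$, for every $h\in\cO(X)$ with $|h|\le d_X^{-N-4}$.

If $0<r<1$ and $\Lambda^2r^{J+1}\le c$, then $\widehat P$ extends holomorphically to $\{|\zeta|<r\}$, and $d_X\circ\widehat P\ge c/\Lambda$ there.
\end{lemma}

\begin{proof}
In this proof, constants implied by $\lesssim$ depend only on $N$ and $J$. Let
$$S:=\{(\zeta,x)\in\D\times X:\ \pi(x)=P(\zeta)\},\qquad o:=(0,z),$$
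and put $d(\zeta,x):=\min\{d_X(x),1-|\zeta|\}\le1$. The function $-\log d$ is plurisubharmonic on $\D\times X$, and $S$ is a Stein Riemann domain over $\C$ with coordinate $\zeta$. For $q\in S$ and $s\le d(q)$, the surface $S$ contains a schlicht disk $D(q,s)$, on which $d$ is $1$-Lipschitz. For $u\in\cO(S)$ put $\|u\|_k^2:=\int_S|u|^2d^{2k}$, and let $u_J$ be the Taylor polynomial of degree $J$ of $u$ at $o$.

\medskip
(i) \emph{The coefficients of $u_J$ are $\lesssim\Lambda\|u\|_4$.}

Apply (OT) on $\D\times X$ with $w=\pi(x)-P(\zeta)$ and weight $d^8$. This extends $u$ to a function $\sum_j\zeta^jh_j(x)$. The mean value inequality and Cauchy's estimate give $|h_j|\lesssim\|u\|_4\,d_X^{-N-4}$ for $j\le J$. Near $o$ we have $u=\sum_j\zeta^jh_j(\widehat P(\zeta))$, so the claim follows from the hypothesis.

\medskip
(ii) \emph{If $|\zeta_1|<r$ and $u$ vanishes at all points over $\zeta_1$, then $|u_J(\zeta_1)|\lesssim\Lambda r^{J+1}\|u\|_3$.}

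Let $v=u/(\zeta-\zeta_1)$. Outside the disks $D(q,d(q)/4)$, with $q$ over $\zeta_1$, we have $|\zeta-\zeta_1|\ge d/8$ and hence $|v|\le8|u|/d$. The integral of $|v|^2$ over $D(q,d(q)/4)$ is at most its integral over $D(q,d(q)/2)\setminus D(q,d(q)/4)$, where $|v|\le4|u|/d(q)$. The disks $D(q,d(q)/2)$ are disjoint, and $d$ is comparable to $d(q)$ on each. Thus $\|v\|_4\lesssim\|u\|_3$. Now $u_J(\zeta_1)$ equals $-\zeta_1^{J+1}$ times the $J$th Taylor coefficient of $v$, and (i) applies.

\medskip
(iii) Call $\chi\in\cO(S)$ a \emph{selector} at $q$ if $\chi(q)=1$, $\chi$ vanishes at the other points over $\zeta(q)$, and $\|\chi\|_1\le C_0\,d(q)$. \emph{For a suitable absolute constant $C_0$, selectors exist and can be chosen locally to depend holomorphically on $q$.}

Fix $q_0\in S$ and consider $S\times D(q_0,d(q_0)/2)$ with $w(q',q)=\zeta(q')-\zeta(q)$. The diagonal is open and closed in $\{w=0\}$. Extend its indicator function by (OT) with weight $d(q')^2$. We obtain a holomorphic function $E$ with $\iint|E(q',q)|^2d(q')^2\le C\,d(q_0)^4$. By the mean value inequality in $q$, the function $E(\cdot,q)$ is a selector at $q$ for all $q\in D(q_0,d(q_0)/4)$.

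\medskip
(iv) Let $\chi$ be a selector at $q$, where $|\zeta(q)|<r$, and put $\gamma:=\chi_J(\zeta(q))$. The mean value inequality gives $|\chi|\lesssim d^{-2}$, so $\|\chi^2-\chi\|_3\lesssim1$. By (ii), $(\chi^2)_J(\zeta(q))=\gamma+O(\Lambda r^{J+1})$. On the other hand, $(\chi_J)^2-(\chi^2)_J$ contains only terms of degrees $J+1,\dots,2J$, whose coefficients are $\lesssim\Lambda^2$ by (i). Hence
$$|\gamma^2-\gamma|\lesssim\Lambda^2r^{J+1}.$$
For small $c$, the number $\gamma$ is therefore within $1/10$ of either $0$ or $1$. By (ii), applied to the difference of two selectors, the alternative depends only on $q$. By (iii) it is locally constant in $q$. At $q=o$ we have $\gamma=1$.

Let $S_0$ be the component of $\{|\zeta|<r\}\subset S$ that contains $o$. For $q\in S_0$ we conclude from (i) that
$$9/10\le|\gamma|\lesssim\Lambda\|\chi\|_4\le\Lambda\|\chi\|_1\lesssim\Lambda\,d(q).$$
So $d\gtrsim1/\Lambda$ on $S_0$. It follows that $\zeta:S_0\to\{|\zeta|<r\}$ is a covering, hence a biholomorphism. Its inverse provides the lift.
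\end{proof}

\section{Proof of Theorems \ref{thm:harnack} and \ref{thm:main}: An approximate complex flow}\label{sec:proof}

We use the classical estimate of harmonic measure in a slit disk. If $F$ is holomorphic with $|F|\le L$ on $\{|\zeta|\le R\}$, where $L\ge1$, and $|F|\le1$ on $[0,R]$, then
\begin{equation}\label{eq:slit}
\log|F(\zeta)|\le2\sqrt{|\zeta|/R}\,\log L .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
After a similarity, whose effect is absorbed by a small change of $b$ and $b'$, we may assume that $\Omega\subset\B^N$ and $\diam\Omega\le1$. Then $|\psi(\zeta)-\psi(0)|\le|\zeta|$ for every holomorphic $\psi:\D\to\Omega$, and $K_\Omega(x,y)\ge|x-y|$. Let $e$ and $r_0$ be as in \eqref{eq:cone}. Fix
$$0<\eta<\min\Big\{\frac14,\frac{b-b'}{10}\Big\},\qquad\nu:=N+4,\qquad A:=2\nu+1,$$
and an integer $J$ with $\eta J>2A+b+6$. Let $z\in\Omega\cap B(p,r_0)$ satisfy the hypothesis, and put
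$$\delta:=\delta_\Omega(z),\qquad\sigma:=\delta^{1+\eta},\qquad\kappa:=\delta^{b-2\eta},\qquad T:=\lfloor\delta^{-b+9\eta}\rfloor .$$
Implied constants depend only on $N,r_0,b,\eta,J$, and we assume throughout that $\delta$ is small in terms of these. Let $a:=f(z)-z$ and $g:=f-a$, so that $g(z)=z$. Let $\tau_s(x):=x+s$. The proof has seven steps.

\medskip
(i) \emph{Choice of a norm.}
Let $\Gamma:=\{t(e+v):0\le t\le\sigma,\ |v|\le r_0\}$ and define increasing open sets by
$$W_0:=B(z,\sigma),\qquad W_{i+1}:=(W_i+\Gamma)\cup\bigcup_{k=0}^Tf^k(W_i).$$
We claim that for $i$ in any fixed finite range,
\begin{equation}\label{eq:W}
W_i\subset B_\Omega(z,C_i\delta^\eta)\subset\Omega\cap B(z,r_0).
\end{equation}
Since $K_\Omega(z,f(z))\lesssim\delta^b$, we have $K_\Omega(z,f^k(x))\le K_\Omega(z,x)+O(\delta^{9\eta})$ for $k\le T$. Next, let $s\in\Gamma$ and let $\psi$ be a disk in $\Omega$ centered at $x\in B(z,r_0/2)$. By \eqref{eq:cone}, $\psi(r_0\zeta/2)+s$ is again a disk in $\Omega$, so $k_\Omega(x+s;\cdot)\le(2/r_0)k_\Omega(x;\cdot)$. If $K_\Omega(z,x)<r_0/2$, it follows that
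$$K_\Omega(z,x+s)\le K_\Omega(z,z+s)+\frac2{r_0}K_\Omega(z,x)\lesssim\delta^\eta+K_\Omega(z,x).$$
This proves \eqref{eq:W} by induction.

By a \emph{functional} we mean a finite linear combination $y$ of evaluations of partial derivatives at points. If these points lie in $W_i$, put
$$\|y\|_i:=\sup\{|y(h)|:\ h\in\cO(W_i),\ |h|\le1\}.$$
These norms decrease with $i$. Write $(\phi_*y)(h)=y(h\circ\phi)$ and $(\partial_ay)(h)=y(\partial_ah)$, where $\partial_a$ is the derivative along $a$. By construction,
\begin{equation}\label{eq:push}
\|f_*^ky\|_{i+1}\le\|y\|_i\qquad(0\le k\le T).
\end{equation}

Let $\mathcal D$ be the finite dimensional space of functionals at $z$ of order at most $J$, and let $|y|$ be the Euclidean norm of the coefficients of $y\in\mathcal D$. Testing on the monomials $(x-z)^\alpha$ and using Cauchy's estimate on $W_0$, we get
$$|y|\lesssim\|y\|_i\lesssim\sigma^{-J}|y|,$$
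uniformly in $i$. The unit balls $\mathcal B_i\subset\mathcal D$ thus increase, and their volumes vary by a total factor of at most $\delta^{-C}$. Hence $\vol\mathcal B_{i+2}\le\delta^{-\eta}\vol\mathcal B_i$ for some even $i\le2C/\eta+2$. For symmetric convex bodies $\mathcal B\subset\mathcal B'$ in $\mathbb R^m$ one has $\mathcal B'\subset m(\vol\mathcal B'/\vol\mathcal B)\,\mathcal B$, as is seen from a double cone over a central section of $\mathcal B$. Therefore
\begin{equation}\label{eq:pigeon}
\|y\|_i\lesssim\delta^{-\eta}\|y\|_{i+2}\qquad(y\in\mathcal D).
\end{equation}
We fix this $i$ from now on.

\medskip
(ii) \emph{Translations in arbitrary directions.}
Let $y\in\mathcal D$ with $\|y\|_i=1$, let $h\in\cO(W_{i+1})$ with $|h|\le1$, and put $F(s):=y(h\circ\tau_s)$. Then $|F|\le1$ on $\Gamma$, and $|F|\lesssim\sigma^{-J}$ for $|s|\le\sigma/2$. By \eqref{eq:slit} with $R=\sigma/4$, we have $|F(\zeta(e+v))|\le2$ for $|\zeta|\le\sigma\delta^\eta$ and $|v|\le r_0$. If $|s|\le r_0\sigma\delta^\eta$, this bounds $F(\zeta e+s)$ on the circle $|\zeta|=\sigma\delta^\eta$, and the maximum principle gives $|F(s)|\le2$. In particular $|F(\lambda a)|\le2$ for $|\lambda|\le r_0/\kappa$. By Cauchy's estimate, for $y\in\mathcal D$ and $1\le m\le J$,
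\begin{equation}\label{eq:translate}
\|(\tau_a)_*y-y\|_{i+1}\lesssim\kappa\|y\|_i,\qquad\|\partial_a^my\|_{i+1}\lesssim\kappa^m\|y\|_i .
\end{equation}

Now let $h\in\cO(\Omega)$ with $|h|\le\delta_\Omega^{-\nu}$, and again $\|y\|_i=1$. By \eqref{eq:cone} and \eqref{eq:W}, $\delta_\Omega(x+\zeta e)\ge r_0\zeta$ for $x\in W_i$ and $0<\zeta\le\sigma$. So $\zeta^\nu y(h\circ\tau_{\zeta e})$ is $O(1)$ on $[0,\sigma]$, and it is $O(\delta^{-J})$ for $|\zeta|\le\sigma$. By \eqref{eq:slit} it is $O(1)$ for $|\zeta|=\sigma\delta^\eta$. The maximum principle yields
\begin{equation}\label{eq:growth}
|y(h)|\lesssim\delta^{-\nu(1+2\eta)}\|y\|_i\qquad\text{for }y\in\mathcal D,\ |h|\le\delta_\Omega^{-\nu}.
\end{equation}

\medskip
(iii) \emph{The jets of the corrected iterates are bounded.}
The operator $g_*$ preserves $\mathcal D$, and $f_*=(\tau_a)_*g_*$ on $\mathcal D$. Hence for $y\in\mathcal D$,
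$$f_*^ky-g_*^ky=\sum_{j=1}^kf_*^{k-j}\big((\tau_a)_*-1\big)g_*^jy .$$
Let $Y:=\max_{0\le k\le T}\|g_*^ky\|_i$. We estimate this identity in the norm $\|\cdot\|_{i+2}$ by \eqref{eq:push} and \eqref{eq:translate}, and then use \eqref{eq:pigeon}. This gives $Y\lesssim\delta^{-\eta}(\|y\|_i+T\kappa Y)$. As $\delta^{-\eta}T\kappa\le\delta^{6\eta}$, the last term can be absorbed, and
\begin{equation}\label{eq:power}
\|g_*^ky\|_i\lesssim\delta^{-\eta}\|y\|_i\qquad(0\le k\le T).
\end{equation}

Put $g_\lambda:=g+\lambda a$, so that $g_1=f$. The iterates $g_\lambda^k(x)$ are defined as germs at $(x,\lambda)=(z,0)$. Expand
$$h(g_\lambda^k(x))=\sum_{\alpha,l}y_k^{\alpha,l}(h)\,(x-z)^\alpha\lambda^l .$$
Each $y_k^{\alpha,l}$ is a functional at $z$ of order at most $|\alpha|+l$. From $h\circ g_\lambda=\sum_m\frac{\lambda^m}{m!}(\partial_a^mh)\circ g$ we obtain $y_k^{\alpha,0}=g_*^ky_0^{\alpha,0}$ and
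$$y_k^{\alpha,l}=\sum_{j=0}^{k-1}\sum_{m=1}^l\frac1{m!}\,g_*^{k-1-j}\,\partial_a^m\,g_*\,y_j^{\alpha,l-m}\qquad(l\ge1).$$
Let $|\alpha|+l\le J$ and $k\le T$. By \eqref{eq:pigeon}, \eqref{eq:translate} and \eqref{eq:power}, each term has norm $\lesssim\delta^{-3\eta}\kappa^m\|y_j^{\alpha,l-m}\|_i$. Since $T\delta^{-3\eta}\kappa^m\le\delta^{4\eta m}$, induction on $l$ shows that $\|y_k^{\alpha,l}\|_i\lesssim\delta^{-\eta}\sigma^{-|\alpha|}\delta^{4\eta l}$. We pass to the variables $(\xi,\mu)$ given by
$$x=z+\delta^{1+3\eta}\xi,\qquad\lambda=\delta^{-2\eta}\mu .$$
The estimate just proved then implies:
\begin{equation}\label{eq:jets}
\begin{gathered}
\text{for $k\le T$, the Taylor coefficients of $h\circ g_\lambda^k$ in $(\xi,\mu)$}\\
\text{of orders $1,\dots,J$ are given by functionals $y\in\mathcal D$ with $\|y\|_i\lesssim\delta^\eta$.}
\end{gathered}
\end{equation}

\medskip
(iv) \emph{Complex time.}
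Call $\varphi(t)=\sum_jp_j(t)e^{\omega_jt}$ \emph{slow} if the number of terms and the degrees of the polynomials $p_j$ are $O(1)$, and $\omega_j=O(\delta^b)$. Linear combinations and products of a bounded number of slow functions are slow. A slow function satisfies
\begin{equation}\label{eq:slow}
\max_{|t|\le2T}|\varphi(t)|\lesssim\max\{|\varphi(t_0+k)|:\ k\in\mathbb Z,\ 0\le k\le T/2\}\qquad(|t_0|\le T).
\end{equation}
Indeed, $s\mapsto\varphi(t_0+Ts)$ solves a monic linear differential equation with constant coefficients, of some order $m=O(1)$, whose characteristic roots are $O(\delta^{9\eta})$. As $\delta\to0$, its standard fundamental system tends to $1,s,\dots,s^{m-1}/(m-1)!$. So \eqref{eq:slow} follows by interpolation at $m$ uniformly separated nodes $k/T\in[0,1/2]$.

Composition with $(x,\lambda)\mapsto(g_\lambda(x),\lambda)$ is a linear operator on the $J$-jets of functions at $(z,0)$. Its eigenvalues are products of at most $J$ eigenvalues of $f'(z)$, so they are $1+O(\delta^b)$. Consequently there are polynomial maps $P_t(\xi,\mu)$, $t\in\C$, whose coefficients are slow functions of $t$, such that $P_k$ is the Taylor polynomial of degree $J$ of $g_\lambda^k(x)$ for $k=0,1,2,\dots$. We have
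$$P_t(0,0)=z,\qquad P_0(\xi,\mu)=z+\delta^{1+3\eta}\xi,\qquad P_1(0,\mu)=z+\lambda a .$$
For any holomorphic germ $h$ at $z$, the coefficients of order at most $J$ of $h\circ P_t$ are slow. Hence \eqref{eq:slow} gives the following for $|t|\le2T$.
\begin{itemize}
\item[(P1)] The nonconstant coefficients of $P_t$ are $O(\delta^\eta)$, by \eqref{eq:jets} for the coordinate functions. So the first and second derivatives of $P_t$ have norm at most $1$ on the unit ball.
\item[(P2)] If $h\in\cO(\Omega)$ and $|h|\le\delta_\Omega^{-\nu}$, the coefficients of order at most $J$ of $h\circ P_t$ are bounded by $\delta^{-2\nu}$, by \eqref{eq:growth} and \eqref{eq:jets}.
\item[(P3)] The germ $f\circ P_t+(\lambda-1)a-P_{t+1}$ vanishes to order $J+1$ at the origin, because it does so for $t=0,1,2,\dots$.
\end{itemize}

\medskip
(v) \emph{Lifting to the envelope of holomorphy.}
Let $(X,\pi)$ be the envelope of holomorphy of $\Omega$, see \cite[Section 5.4]{Hor}. It is a Stein Riemann domain containing $\Omega$, and every $h\in\cO(\Omega)$ has an extension $\widehat h\in\cO(X)$ with the same range. In particular $|\pi|\le1$, and $d_X\ge\delta_\Omega$ on $\Omega$.

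By (P1) and (P2), Lemma \ref{lem:lift} applies to the restriction of $P_t$ to any complex line through the origin, with $\Lambda=\delta^{-2\nu}$ and $r=\delta^\eta$. The lifts along radial segments depend continuously on $t$ and on the endpoint. They therefore define a holomorphic map
$$\widehat P:\{|t|<2T\}\times\{|(\xi,\mu)|<\delta^\eta\}\to X,\qquad\pi\circ\widehat P=P,\qquad d_X\circ\widehat P\ge\delta^A .$$
We now return to $f$ by setting $\lambda=1$. For $|\xi|<\delta^{2\eta}$ let
$$Q(t,\xi):=\widehat P(t,\xi,\delta^{2\eta}),\qquad E(t,\xi):=\widehat f(Q(t,\xi))-\pi(Q(t+1,\xi)),$$
where $\widehat f:X\to\C^N$ is the componentwise extension. The germ in (P3) extends to a map of size $O(1)$ on the ball of radius $\delta^\eta$. The Schwarz lemma gives $|E|\lesssim\delta^{\eta J}$ for $|t|<T$. This is much smaller than $\delta^A$, so $Q(t+1,\xi)+E(t,\xi)\in X$ is defined. We claim that
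\begin{equation}\label{eq:equivariant}
\widehat{h\circ f}\,\big(Q(t,\xi)\big)=\widehat h\big(Q(t+1,\xi)+E(t,\xi)\big)\qquad(h\in\cO(\Omega),\ |t|<T).
\end{equation}
Indeed, $Q(0,0)=z$ and $Q(1,0)=f(z)$ as points of $\Omega\subset X$, and $E(0,0)=0$. So near $(0,0)$ both sides equal $h(f(Q(t,\xi)))$, and the identity principle applies.

\medskip
(vi) \emph{Removing the error.}
A holomorphic function bounded by $1$ on $X$ has gradient $O(\delta^{-A})$ within distance $\delta^A/2$ of the image of $Q$. Apply \eqref{eq:equivariant} to the components of $f^{k-1},\dots,f,\id$ at the times $t,t+1,\dots,t+k-1$, and add. For $|t|<T/2$ and $0\le k\le T/2$ we obtain
$$\big|\widehat{f^k}(Q(t,\xi))-\pi(Q(t+k,\xi))\big|\lesssim T\delta^{\eta J-A}\le\delta^{6}.$$
Let $L(t):=\partial_\xi(\pi\circ Q)(t,0)$ and let $v$ be a unit vector. Cauchy's estimate in $\xi$ gives $|L(t+k)v|\lesssim\delta^{-A}|L(t)v|+\delta^5$. The components of $L(\cdot)v$ are slow, so \eqref{eq:slow} implies
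$$\delta^{1+3\eta}=|L(0)v|\lesssim\delta^{-A}|L(t)v|+\delta^5 .$$
Thus $L(t)$ is invertible and $\|L(t)^{-1}\|\le\delta^{-A-2}$ for $|t|<T/2$.

Put $r_1:=\delta^{A+3}$. By (P1), the map $\xi\mapsto\pi(Q(t,\xi))-L(t)\xi$ has Lipschitz constant at most $r_1$ on $\{|\xi|<r_1\}$. Let
$$V:=\{(t,\xi):\ |4t/T|^2+|2\xi/r_1|^2<1\}.$$
For $(t,\xi)\in V$, the contraction principle shows that the equation
$$\pi(Q(t+1,\xi'))=\pi(Q(t+1,\xi))+E(t,\xi)$$
has a unique solution with $|\xi'|<r_1$, and that $|\xi'-\xi|\le2\delta^{-A-2}|E|\le r_1/T$. Since $Q(t+1,\cdot)$ maps $\{|\xi|<r_1\}$ into the schlicht ball of radius $r_1$ about $Q(t+1,0)$, we even have $Q(t+1,\xi')=Q(t+1,\xi)+E(t,\xi)$. With $G(t,\xi):=(t+1,\xi')$, identity \eqref{eq:equivariant} becomes
\begin{equation}\label{eq:conjugate}
\widehat{h\circ f}\circ Q=\widehat h\circ Q\circ G\qquad\text{on }V .
\end{equation}

\medskip
(vii) \emph{Conclusion.}
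In the coordinates $(4t/T,2\xi/r_1)$ the set $V$ is the unit ball and $G=\id+O(1/T)$. So $G$ maps $B_V(0,1)$ into $V$, with Kobayashi displacement $O(1/T)$. Let $h:\Omega\to\D$ be holomorphic. By \eqref{eq:conjugate}, Lemma \ref{lem:cauchy} applies to the functions $\widehat{h\circ f^k}\circ Q$. Recall that $Q(0,\xi)=z+\delta^{1+3\eta}\xi$. Restricting to $t=0$, we find that $h_k:=h\circ f^k$ satisfies
$$|\Delta^mh_0(x)|\le(Cm/T)^m\qquad\text{for }|x-z|\le\delta^{A+5}\text{ and all }m\ge1,$$
with $C$ independent of $m$.

Let $\psi:\D\to\Omega$ be holomorphic with $\psi(0)=z$ and $\psi(\zeta)=w$. Lemma \ref{lem:propagate} applies to $h_k\circ\psi$ with $r=\delta^{A+5}$, and $\omega\gtrsim(1-|\zeta|)/\log(1/\delta)$. Hence
$$|h(f(w))-h(w)|\lesssim\delta^{b-9\eta}\log^2(1/\delta)\,e^{4K_\D(0,\zeta)} .$$
Since $b-9\eta>b'$, and $h$ and $\psi$ were arbitrary, the theorem follows for all $z$ close enough to $p$.
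\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to treat a sequence of maps $f_n$. Choose $\theta$, $e$ and $r_0$ as in \eqref{eq:cone} with $2\pi/\theta<b$, and choose $2\pi/\theta<b''<b'<b$. Put $\delta_n=\delta_\Omega(z_n)$. For large $n$, Theorem \ref{thm:harnack} with the exponents $b''<b'$ gives
\begin{equation}\label{eq:last}
|f_n(w)-w|\le\diam(\Omega)\,\delta_n^{b''}e^{4\ell_\Omega(z_n,w)}\qquad(w\in\Omega).
\end{equation}
Let $x_n:=z_n-\delta_ne/2\in\Omega$ and $s_n:=(\delta_n/r_0)^{\pi/\theta}$. For $|v|\le r_0$ and large $n$, the map
$$\Psi(s):=x_n+\frac{r_0}2\,s^{\theta/\pi}\Big(e+\frac{s-s_n}{s+s_n}\,v\Big)$$
takes the disk $\{|s-1|<1\}$ into $\Omega$, by \eqref{eq:cone}. Moreover $\Psi(s_n)=z_n$. As $v$ varies, the points $\Psi(1)$ cover the fixed ball $B(p+r_0e/2,r_0^2/4)$. For $w$ in this ball,
$$e^{4\ell_\Omega(z_n,w)}\le e^{4K_\D(0,1-s_n)}\le4s_n^{-2}=O\big(\delta_n^{-2\pi/\theta}\big).$$
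By \eqref{eq:last}, $f_n\to\id$ on this ball. By Vitali's theorem, $f_n\to\id$ locally uniformly in $\Omega$.
\end{proof}

\section{Appendix: Inequality \eqref{eq:convex} without convexity}

\begin{proposition}
There is no constant $C_4$ for which \eqref{eq:convex} holds on all bounded pseudoconvex domains in $\C^4$, even when $f(z)=z$.
\end{proposition}

\begin{proof}
Newman \cite{New} proved that for distinct positive numbers $\omega_m$ there is a linear combination $\varphi$ of the functions $e^{-\omega_mt}$ with $\sup_{t\ge0}|\varphi(t)|=1$ and $|\varphi'(0)|\ge\frac23\sum_m\omega_m$; see also \cite[Theorem 6.1.1]{BE}.

Let $\phi_t(x)=(e^{-t}x_1,e^{-\sqrt2t}x_2,e^{-\sqrt3t}x_3)$ and $j\ge2$. The numbers $\alpha_1+\sqrt2\alpha_2+\sqrt3\alpha_3$ with $|\alpha|=j$ are distinct, and their sum exceeds $j^3/2$. So there is a homogeneous polynomial $P$ of degree $j$ such that $\varphi(t)=P(\phi_t(1,1,1))$ satisfies $\sup_{t\ge0}|\varphi(t)|=1$ and $|\varphi'(0)|\ge j^3/3$. The domain
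$$\Omega:=\Big\{(x,y)\in(2\D)^3\times\C:\ \sup_{t\ge0}|P(\phi_t(x))|<1,\ |y-P(x)|<1\Big\}$$
is pseudoconvex and contained in $(2\D)^4$. For $t>0$ the map
$$f_t(x,y)=\big(\phi_t(x),\ y-P(x)+P(\phi_t(x))\big)$$
is a selfmap of $\Omega$ with $f_t(0)=0$ and $\varrho(f_t'(0)-I)\le2t$.

The disk $\psi(\zeta)=(\zeta,\zeta,\zeta,P(\zeta,\zeta,\zeta))$ lies in $\Omega$. At $w=\psi(1-1/j)$ we have $e^{4K_\Omega(0,w)}\le4j^2$ and $|f_t(w)-w|\ge|\varphi(t)-\varphi(0)|/4$. Letting $t\to0$ in \eqref{eq:convex} would give $j^3/12\le64\,C_4\,j^2$ for every $j$, which is impossible.
\end{proof}

\end{document}
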